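\documentclass[a4paper, 12pt]{amsart}
\usepackage{amsmath, amssymb, amsfonts}
\usepackage{geometry}
\usepackage{hyperref}

\title{Graphical zero divisors and characteristic zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\ot}{\overline{t}}

\begin{document}

\begin{abstract}
We study the cancellation mechanism behind the recent counterexamples to Kaplansky's zero-divisor conjecture in positive characteristic. S.V. Ivanov observed that a design combining constant cross-intersections with squared-word decay would give zero divisors over $\mathbb{Q}$, and left its existence open. We prove that there is no such design. More generally, under the decay condition, no weights in a field of characteristic zero depending on finitely many vertex types can produce the required cancellation. As applications, we show that in large graphs the number of surviving terms is proportional to the total number of products, and that designs of a given size can only work in finitely many characteristics.
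\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a torsion-free group and let $k$ be a field. Kaplansky's zero-divisor conjecture predicts that the group algebra $k[G]$ is a domain. It holds for groups with unique products and, when $k = \C$, for groups satisfying the strong Atiyah conjecture (see \cite[Chap 10]{luck}). The companion conjecture on units was disproved by G. Gardam, first in characteristic $2$ \cite{gardam1} and then over $\C$ \cite{gardam2}.

The zero-divisor conjecture itself was disproved over $\mathbb{F}_{2}$ in \cite{openai}. The construction was adapted to odd characteristic by S.V. Ivanov in \cite{ivanov}, and W. Lee and A. Miasnikov developed it into a model of random hyperbolic groups in \cite{leemiasnikov}. In outline, it has four steps (precise definitions are given in Section \ref{sec:preliminaries}).
\begin{enumerate}
\item Take an alphabet $T$ closed under inverses and two finite connected graphs $A$ and $B$ with edges labelled by $T$. The edges leaving a vertex $x$ carry distinct labels, which form a set $S_{x}\subset T$.
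\item Let $G$ be the quotient of the free group by the labels of all closed paths. Paths from a base vertex give elements $g_{x}, h_{y}\in G$ for $x\in A$ and $y\in B$. The two factors are $\sum_{x} \alpha(x)g_{x}$ and $\sum_{y} \beta(y)h_{y}^{-1}$, for suitable weights $\alpha$ and $\beta$.
\item The element $g_{x}h_{y}^{-1}$ does not change when $x$ and $y$ move along the same letter. The product of the two factors therefore vanishes if $\alpha(x)\beta(y)$ sums to zero on each component of the product graph. The vertex $(x, y)$ has degree $\vert S_{x}\cap S_{y}\vert$ in that graph, and the vanishing is obtained from a congruence on these degrees.
\item The edges are chosen at random. A decay estimate for the probability of reading a long word is the input for proving that $G$ is torsion-free and that the factors are not zero.
\end{enumerate}

The last two steps impose competing conditions on the sets $S_{x}$. Let us write $\ot$ for the inverse of a letter $t$ and state the condition coming from the fourth one.

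\begin{de}\label{de:design}
A \emph{design} is a probability measure $\mu$ on the subsets $S$ of $T$ such that the numbers $p_{t} = \mu(t\in S)$ satisfy $p_{t} = p_{\ot}$. Its \emph{turn weights} are $w(t, u) = \mu(u\in S \mid \ot\in S)$, with $w(t, u) = 0$ if $p_{t} = 0$. It has \emph{squared-word decay} if
\begin{equation*}
\sum_{t_{1}\dots t_{n} \text{ reduced}}\ \prod_{i=1}^{n-1}w(t_{i}, t_{i+1})^{2}
\end{equation*}
tends to $0$ exponentially fast as $n\to\infty$.
\end{de}

One may also use upper bounds for these conditional probabilities as turn weights. This only makes the condition stronger, so our results apply to that version as well.

Whether the zero-divisor conjecture holds in characteristic zero is the main question left by these works \cite[Question 10.1]{leemiasnikov}. It is pointed out in \cite[\S 8.2]{ivanov} that a version of the construction in which $\vert S_{x}\cap S_{y}\vert$ is exactly constant, rather than constant modulo a prime, would give zero divisors over $\mathbb{Q}$. The existence of a design combining exact constancy with squared-word decay is left open there, and the same requirement is discussed in \cite[Sec 10]{leemiasnikov}.

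We settle this problem in Theorem \ref{thm:design}: there is no such design, whatever the alphabet, the sizes of the sets and their distribution. The statement is sharp, since there are designs with constant cross-intersections for which the sums of Definition \ref{de:design} stay bounded.

One could hope to get around this by changing the weights, by giving weights to the letters, or by letting the random graphs depend on additional types attached to the vertices. Theorem \ref{thm:mainresult} excludes all these variants at once, as long as there are finitely many types. For finite graphs, Theorem \ref{thm:graphs} even allows one of the two graphs to carry essentially arbitrary bounded weights. It shows that the number of components with nonzero sum is at least proportional to $\vert A\vert\vert B\vert$, so that cancellation inside components cannot produce nontrivial units of large support either. We also deduce in Corollary \ref{cor:primes} that the dependence of the construction on the prime, noted in \cite[\S 8.3]{ivanov}, cannot be removed.

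Let us stress that we do not decide Kaplansky's conjecture in characteristic zero. What we prove is that this mechanism does not extend to it.

As observed in \cite[\S 8.2]{ivanov}, a rational counterexample would violate the strong Atiyah conjecture for the group $G$. Our point is that the violation would already take place in the \emph{free} group, where that conjecture is a theorem of P.A. Linnell \cite{linnell1}. Averaging over the random graphs produces two positive definite functions on the free group. The decay condition makes them square-summable, the finiteness of the set of types makes them rational, and cancellation would make them orthogonal. The tools used to rule this out are classical. Besides Linnell's theorem, they are U. Haagerup's inequality \cite{haagerup}, a positivity result of M. Bo\.{z}ejko \cite{bozejko} and the minimal representation of a rational series \cite{berstel}. Proposition \ref{prop:injective} belongs to the circle of ideas of the rationality criteria of G. Duchamp and C. Reutenauer \cite{duchamp} and of P.A. Linnell \cite{linnell2}.

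The paper is organized as follows. In Section \ref{sec:preliminaries}, we introduce type systems, which contain both designs and finite graphs, and we state the two results that we use without proof. Section \ref{sec:functions} deals with positive definite and rational functions on the free group. Section \ref{sec:cancellation} contains the main theorem and the solution of the design problem, followed by examples. The applications to finite graphs and to positive characteristic are given in Section \ref{sec:applications}.

\section{Preliminaries}\label{sec:preliminaries}

Throughout the paper, $T$ is a finite set with a fixed-point-free involution $t\mapsto \ot$, and $F$ is the free group generated by $T$ with the relations $t\ot = e$. We identify elements of $F$ with reduced words and write $\vert g\vert$ for the length of $g$. A \emph{subtree} is a subset of $F$ which contains $e$ and is closed under taking prefixes. Its edges are the pairs $\{g, gt\}$ that it contains.

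Given operators $(M_{t})_{t\in T}$ and a word $w = t_{1}\dots t_{n}$, we set $M_{w} = M_{t_{1}}\dots M_{t_{n}}$. For $g\in F$, the notation $M_{g}$ always refers to the reduced word of $g$.

\subsection{Type systems}

The following notion describes the local statistics of a random labelled graph.

\begin{de}
A \emph{type system} $\A$ consists of a finite set $I$, a probability vector $(\pi_{i})_{i\in I}$ with positive entries, subsets $S_{i}\subset T$ and numbers $\pi_{t}(i, j)\geqslant 0$ such that
\begin{equation*}
\pi_{\ot}(j, i) = \pi_{t}(i, j) \quad\text{and}\quad \sum_{j\in I}\pi_{t}(i, j) = \left\{\begin{array}{cl} \pi_{i} & \text{if } t\in S_{i}, \\ 0 & \text{otherwise.}\end{array}\right.
\end{equation*}
\end{de}

Here $\pi_{i}$ should be thought of as the proportion of vertices of type $i$, and $\pi_{t}(i, j)$ as the proportion of vertices of type $i$ whose $t$-edge leads to a vertex of type $j$. We set $M_{t}(i, j) = \pi_{t}(i, j)/\pi_{i}$ and let these matrices act on the Hilbert space $L^{2}(I, \pi)$.

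\begin{lem}\label{lem:contractions}
The operators $M_{t}$ are contractions and $M_{t}^{*} = M_{\ot}$.
\end{lem}

\begin{proof}
We have $\langle M_{t}a, a'\rangle = \sum_{i, j}\pi_{t}(i, j)a(j)\overline{a'(i)}$, which gives the formula for the adjoint. Both marginals of $\pi_{t}$ are bounded by $\pi$, so the Cauchy--Schwarz inequality bounds this sum by $\|a\|\|a'\|$.
\end{proof}

A type system defines a random subtree $Y\subset F$ together with a map $\tau : Y\to I$. The type $\tau(e)$ has law $\pi$. Suppose that $g\in Y$ has type $i$, that $t\in S_{i}$ and that $\vert gt\vert > \vert g\vert$. Then we put $gt$ in $Y$ and give it the type $j$ with probability $M_{t}(i, j)$. All these choices are made independently. Since $\pi_{t}(i, j) > 0$ forces $\ot\in S_{j}$, we have almost surely
\begin{equation}\label{eq:neighbours}
gt\in Y \Longleftrightarrow t\in S_{\tau(g)} \qquad \text{for all } g\in Y \text{ and } t\in T.
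\end{equation}

For $a\in \C^{I}$, summing over the types met along the path from $e$ to $g$ gives
\begin{equation}\label{eq:correlation}
f_{\A, a}(g) := \E\left[\mathbf{1}_{g\in Y}\,\overline{a(\tau(e))}\,a(\tau(g))\right] = \langle M_{g}a, a\rangle.
\end{equation}
The case $a = 1$ is the function $P_{\A}(g) = \Pb(g\in Y)$. Note that
\begin{equation}\label{eq:domination}
\vert f_{\A, a}(g)\vert\leqslant \|a\|_{\infty}^{2}P_{\A}(g).
\end{equation}

\begin{de}
The type system $\A$ is said to be \emph{thin} if $P_{\A}\in \ell^{2}(F)$.
\end{de}

There are two basic examples.

\subsubsection{Designs}

A design $\mu$ gives a type system whose types are the sets $S$ with $\mu(S) > 0$. We take $\pi_{S} = \mu(S)$, and $\pi_{t}(S, S') = \mu(S)\mu(S')/p_{t}$ if $t\in S$ and $\ot\in S'$, the other values being $0$. This corresponds to matching uniformly at random the vertices which carry $t$ with those which carry $\ot$. For a reduced word, we get
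\begin{equation}\label{eq:turns}
P_{\mu}(t_{1}\dots t_{n}) = p_{t_{1}}\prod_{i=1}^{n-1}w(t_{i}, t_{i+1}).
\end{equation}
In particular, a design with squared-word decay is thin.

\subsubsection{Finite graphs}

A \emph{labelled graph} is a finite nonempty set $A$ with partial bijections $x\mapsto xt$, such that the maps attached to $t$ and $\ot$ are inverse to each other. For $g\in F$, we write $xg$ for the endpoint of the path starting at $x$ and labelled by $g$, if that path exists.

A labelled graph is a type system with set of types $A$. The measure $\pi$ is uniform, $S_{x}$ is the set of letters $t$ such that $xt$ is defined, and $\pi_{t}(x, x') = 1/\vert A\vert$ if $x' = xt$, the other values being $0$. Its random tree is
\begin{equation*}
Y = \{g\in F : xg \text{ is defined}\}, \qquad \tau(g) = xg,
\end{equation*}
where $x$ is a uniformly random vertex. Thus $P_{A}(g)$ is the proportion of vertices from which $g$ can be read.

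\subsection{Operators on the free group}

Let $\lambda$ be the left regular representation of $F$ on $\ell^{2}(F)$ and let $L(F)$ be the von Neumann algebra that it generates. If left convolution by $f\in \ell^{2}(F)$ is bounded, we denote it by $\lambda(f)\in L(F)$. We will use the following two results, the first of which is \cite[Lem 1.4]{haagerup}.

\begin{thm}[Haagerup]\label{thm:haagerup}
If $\varphi : F\to \C$ is supported on words of length $n$, then $\|\lambda(\varphi)\|\leqslant (n+1)\|\varphi\|_{2}$.
\end{thm}

The second one is the strong Atiyah conjecture for free groups, proved in \cite{linnell1} (see also \cite[Thm 10.19]{luck}).

\begin{thm}[Linnell]\label{thm:linnell}
For any matrix $L\in M_{m}(\C[F])$, the von Neumann dimension of the kernel of $L$ acting on $\ell^{2}(F)^{m}$ is an integer.
\end{thm}

\section{Functions on the free group}\label{sec:functions}

\subsection{Positivity}

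Recall that $f : F\to \C$ is \emph{positive definite} if $\sum_{x, y}\overline{c_{x}}c_{y}f(x^{-1}y)\geqslant 0$ for every finitely supported family of scalars $(c_{x})$. Such a function satisfies $\vert f(g)\vert\leqslant f(e)$. The next lemma is due to M. Bo\.{z}ejko \cite{bozejko}. We include a short proof.

\begin{lem}\label{lem:positive}
Let $(M_{t})_{t\in T}$ be contractions on a Hilbert space such that $M_{t}^{*} = M_{\ot}$. Then, for any vector $a$, the function $g\mapsto \langle M_{g}a, a\rangle$ is positive definite.
\end{lem}

\begin{proof}
For a finite subtree $D$ and a family of vectors $\xi = (\xi_{x})_{x\in D}$, set
\begin{equation*}
q_{D}(\xi) = \sum_{x, x'\in D}\langle M_{x^{-1}x'}\xi_{x'}, \xi_{x}\rangle.
\end{equation*}
We prove by induction on $\vert D\vert$ that $q_{D}\geqslant 0$. The lemma follows by taking $\xi_{x} = c_{x}a$.

The claim is clear for $D = \{e\}$. Otherwise, let $y\in D$ be a word of maximal length, let $t$ be its last letter and write $y = zt$. For any other $x\in D$, the geodesic from $x$ to $y$ passes through $z$. Hence $M_{x^{-1}y} = M_{x^{-1}z}M_{t}$, and $M_{y^{-1}x}$ is the adjoint of this operator. Define $\xi'$ on $D\setminus\{y\}$ by $\xi'_{z} = \xi_{z} + M_{t}\xi_{y}$ and $\xi'_{x} = \xi_{x}$ for $x\neq z$. Expanding, we get
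\begin{equation*}
q_{D}(\xi) = q_{D\setminus\{y\}}(\xi') + \|\xi_{y}\|^{2} - \|M_{t}\xi_{y}\|^{2} \geqslant 0. \qedhere
\end{equation*}
\end{proof}

By Lemma \ref{lem:contractions}, all the functions $f_{\A, a}$ are therefore positive definite.

\subsection{Rational functions}

\begin{de}
A function $f : F\to \C$ is said to be \emph{rational} if there are operators $(M_{t})_{t\in T}$ on a finite-dimensional space $V$, a vector $v\in V$ and a linear form $\ell$ on $V$ such that $f(g) = \ell(M_{g}v)$ for all $g\in F$.
\end{de}

The functions $f_{\A, a}$ are rational by Equation \eqref{eq:correlation}. Finitely supported functions are rational as well. In general, the square-summability of $f$ says nothing about the individual entries of $M_{g}$. This is remedied by passing to the minimal representation.

\begin{lem}\label{lem:minimal}
Let $f\in \ell^{2}(F)$ be a nonzero rational function. Then there are matrices $N_{t}\in M_{m}(\C)$, a vector $v$ and a linear form $\ell$ such that
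\begin{enumerate}
\item $f(g) = \ell(N_{g}v)$ for all $g\in F$.
\item $N_{w} = 0$ whenever the word $w$ is not reduced.
\item The sequence $c_{n} = \sum_{\vert g\vert = n}\|N_{g}\|^{2}$ tends to $0$ exponentially fast.
\end{enumerate}
\end{lem}

\begin{proof}
Write $f(g) = \ell_{0}(M_{g}v_{0})$ with $v_{0}\in V$. Extend $f$ to all words on $T$ by giving it the value $0$ on those which are not reduced. For a word $u$, set $f_{u}(w) = f(wu)$, and let $W$ be the linear span of these functions.

If $u$ is not reduced, then $f_{u} = 0$. If $u$ is reduced and begins with the letter $t$, then
\begin{equation*}
f_{u}(w) = \left\{\begin{array}{cl} \ell_{0}(M_{w}M_{u}v_{0}) & \text{if } wt \text{ is reduced}, \\ 0 & \text{otherwise.}\end{array}\right.
\end{equation*}
For fixed $t$, this depends linearly on the vector $M_{u}v_{0}$. Thus $W$ has dimension $m\leqslant 1 + \vert T\vert\dim V$. We identify it with $\C^{m}$.

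Define $N_{t}$ on $W$ by $(N_{t}\varphi)(w) = \varphi(wt)$, so that $N_{w}f_{u} = f_{wu}$. This gives $(2)$. It also gives $(1)$, if we take $v = f$ and let $\ell$ be the evaluation at the empty word.

The functions $f_{u}$ span $W$, and the evaluations at all words $u'$ span its dual. Moreover,
\begin{equation*}
(N_{w}f_{u})(u') = f(u'wu)
\end{equation*}
is a square-summable function of $w$. Every entry of $N_{w}$ is a fixed finite linear combination of such functions, hence $\sum_{n}c_{n} < \infty$. In particular, $c_{n} < 1$ for some $n\geqslant 1$. Since $c_{n+n'}\leqslant c_{n}c_{n'}$, this implies $(3)$.
\end{proof}

\begin{rem}
Applying the lemma to $P_{\mu}$ and using Equation \eqref{eq:turns}, we see that a thin design has squared-word decay. The two conditions are therefore equivalent.
\end{rem}

\begin{prop}\label{prop:injective}
Let $f\in \ell^{2}(F)$ be a nonzero rational function. Then $\lambda(f)$ is bounded and injective.
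\end{prop}

\begin{proof}
Take $(N_{t})$, $v$ and $\ell$ as in Lemma \ref{lem:minimal} and set
\begin{equation*}
X = \sum_{t\in T}N_{t}\otimes \lambda(t)\in M_{m}(\C[F]).
\end{equation*}
By property $(2)$, we have $X^{n} = \sum_{\vert g\vert = n}N_{g}\otimes \lambda(g)$. Applying Theorem \ref{thm:haagerup} to each entry gives $\|X^{n}\|\leqslant m(n+1)c_{n}^{1/2}$. By property $(3)$, the series $R = \sum_{n}X^{n}$ converges in norm, and $R = (1-X)^{-1}$.

Let us regard $v$ as a column and $\ell$ as a row with scalar entries. Property $(1)$ shows that $\ell Rv\in L(F)$ sends $\delta_{e}$ to $f$. Hence $\lambda(f) = \ell Rv$ is bounded. We now have the factorization
\begin{equation*}
L := \begin{pmatrix} 1-X & -v \\ \ell & 0\end{pmatrix}
= \begin{pmatrix} 1 & 0 \\ \ell R & 1\end{pmatrix}
\begin{pmatrix} 1-X & 0 \\ 0 & \lambda(f)\end{pmatrix}
\begin{pmatrix} 1 & -Rv \\ 0 & 1\end{pmatrix}.
\end{equation*}
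The two outer matrices and $1-X$ are invertible over $L(F)$, so the kernels of $L$ and of $\lambda(f)$ have the same von Neumann dimension. Since $L\in M_{m+1}(\C[F])$, this dimension is an integer by Theorem \ref{thm:linnell}. It is strictly less than $1$ because $\lambda(f)\neq 0$, hence it is $0$.
\end{proof}

Combining rationality with positivity gives the inequality on which the rest of the paper relies. Note that only one of the two functions has to be rational.

\begin{prop}\label{prop:pairing}
Let $f, h\in \ell^{2}(F)$ be nonzero positive definite functions and assume that $f$ is rational. Then
\begin{equation*}
\sum_{g\in F}f(g)h(g) > 0.
\end{equation*}
\end{prop}

\begin{proof}
By Proposition \ref{prop:injective}, the operator $\lambda(f)$ is bounded and injective. It is also positive, because
\begin{equation*}
\langle \lambda(f)\xi, \xi\rangle = \sum_{x, y}f(xy^{-1})\xi(y)\overline{\xi(x)}\geqslant 0
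\end{equation*}
for every finitely supported $\xi$. Its spectral projections $e_{r} = \mathbf{1}_{[1/r, \infty)}(\lambda(f))$ therefore converge strongly to $1$ as $r\to\infty$.

Consider the weakly continuous linear form $\omega(x) = \langle x\delta_{e}, \overline{h}\rangle$ on $L(F)$. The sum in the statement is $\omega(\lambda(f))$. Since $h$ is positive definite, $\omega(c^{*}c)\geqslant 0$ for all $c\in \C[F]$. Any $x\in L(F)$ is a strong limit of such elements $c$, and then $c^{*}c$ converges weakly to $x^{*}x$. Thus $\omega$ is positive on $L(F)$.

Moreover, $\omega(e_{r})\to \omega(1) = h(e) > 0$. For $r$ large enough, the inequality $\lambda(f)\geqslant e_{r}/r$ gives $\omega(\lambda(f))\geqslant \omega(e_{r})/r > 0$.
\end{proof}

\section{Absence of cancellation}\label{sec:cancellation}

\subsection{The main result}

Let $\A$ and $\B$ be type systems with sets of types $I$ and $J$ and label sets $(S_{i})_{i\in I}$ and $(S'_{j})_{j\in J}$. Let $(Y, \tau)$ and $(Y', \tau')$ be their random trees, taken independently, and set
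\begin{equation*}
K = Y\cap Y'.
\end{equation*}
This subtree models the component of a random vertex in the product graph. If both systems are thin, then
\begin{equation*}
\E\vert K\vert = \sum_{g\in F}P_{\A}(g)P_{\B}(g) < \infty
\end{equation*}
by the Cauchy--Schwarz inequality, so that $K$ is almost surely finite.

\begin{de}\label{de:cancel}
Two thin type systems $\A$ and $\B$ are said to \emph{cancel} over a field $k$ if there are nonzero vectors $a\in k^{I}$ and $b\in k^{J}$ and a sign $\varepsilon\in\{-1, 1\}$ such that, almost surely,
\begin{equation*}
Z := \sum_{g\in K}\varepsilon^{\vert g\vert}a(\tau(g))\,b(\tau'(g)) = 0.
\end{equation*}
\end{de}

The sign $\varepsilon = -1$ accounts for weights which alternate along the edges of a bipartite graph.

\begin{thm}\label{thm:mainresult}
Two thin type systems never cancel over a field of characteristic zero.
\end{thm}

\begin{proof}
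Assume that they do. The subfield of $k$ generated by the coordinates of $a$ and $b$ embeds into $\C$, so we may take $k = \C$. Set
\begin{equation*}
f(g) = f_{\A, a}(g) \quad\text{and}\quad h(g) = \varepsilon^{\vert g\vert}f_{\B, b}(g).
\end{equation*}
These functions are nonzero, since $f(e) = \|a\|^{2}$ and $h(e) = \|b\|^{2}$. They belong to $\ell^{2}(F)$ by thinness and Inequality \eqref{eq:domination}. They are positive definite by Lemma \ref{lem:positive}, where for $h$ we multiply the operators of $\B$ by $\varepsilon$. Finally, $f$ is rational by Equation \eqref{eq:correlation}.

The weights are bounded and $\E\vert K\vert < \infty$, so we can exchange sum and expectation. Since the two trees are independent, we get
\begin{equation*}
\E\left[\,\overline{a(\tau(e))\,b(\tau'(e))}\; Z\right] = \sum_{g\in F}f(g)h(g).
\end{equation*}
The right-hand side is strictly positive by Proposition \ref{prop:pairing}. This contradicts $Z = 0$.
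\end{proof}

\subsection{Constant intersections}

Conditions on the intersections of the label sets produce cancellation through a weighted handshake lemma, which is valid over any field.

\begin{lem}\label{lem:handshake}
Let $\A$ and $\B$ be thin type systems and let $k$ be a field. Let $(c_{t})_{t\in T}$ be elements of $k$ and let $\varepsilon\in\{-1, 1\}$ be such that $c_{\ot} = -\varepsilon c_{t}$ for all $t$. Assume that there are nonzero vectors $a\in k^{I}$ and $b\in k^{J}$ such that
\begin{equation}\label{eq:local}
\sum_{t\in S_{i}\cap S'_{j}}c_{t} = a(i)b(j) \qquad \text{for all } i\in I \text{ and } j\in J.
\end{equation}
Then $\A$ and $\B$ cancel over $k$.
\end{lem}

\begin{proof}
Let $g\in K$. By \eqref{eq:neighbours}, the letters of $S_{\tau(g)}\cap S'_{\tau'(g)}$ are exactly those for which $gt\in K$. Substituting Equation \eqref{eq:local} in the definition of $Z$, we get a finite sum over the oriented edges of $K$. The two orientations of the edge $\{g, gt\}$ together contribute
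\begin{equation*}
\varepsilon^{\vert g\vert}c_{t} + \varepsilon^{\vert gt\vert}c_{\ot} = \varepsilon^{\vert g\vert}(c_{t} + \varepsilon c_{\ot}) = 0. \qedhere
\end{equation*}
\end{proof}

We can now solve the problem of \cite[\S 8.2]{ivanov}.

\begin{thm}\label{thm:design}
Let $\mu$ and $\nu$ be designs on $T$ and let $d\geqslant 1$ be an integer. Assume that $\vert S\cap S'\vert = d$ whenever $\mu(S) > 0$ and $\nu(S') > 0$. Then $\mu$ and $\nu$ cannot both have squared-word decay. More generally, Equation \eqref{eq:local} has no solution as in Lemma \ref{lem:handshake} for thin type systems and a field of characteristic zero.
\end{thm}

\begin{proof}
The general statement follows from Lemma \ref{lem:handshake} and Theorem \ref{thm:mainresult}. If $\mu$ and $\nu$ both had squared-word decay, they would be thin by Equation \eqref{eq:turns}. We would then have a solution over $\mathbb{Q}$ by taking $\varepsilon = -1$, $c_{t} = 1$, $a = d$ and $b = 1$.
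\end{proof}

Equivalently, consider for each of the two designs the matrix with entries $w(t, u)^{2}$ for $u\neq \ot$ and $0$ for $u = \ot$. If the cross-intersections are constant and nonempty, at least one of these matrices has spectral radius at least $1$.

\subsection{Examples}

Let us first check that this bound is attained. Take $T = \{s, \overline{s}, t, \ot\}$. Let $\mu$ be uniform on the two sets $\{t, \overline{s}\}$ and $\{\ot, s\}$, and let $\nu$ be uniform on $\{s, t\}$ and $\{\overline{s}, \ot\}$. All four cross-intersections have one element. In both designs, each letter has a single possible successor in a reduced word, and the corresponding turn weight is $1$. The two matrices are therefore permutation matrices, and the sums of Definition \ref{de:design} are equal to $4$ for every $n$.

It is essential that $F$ is torsion-free. Suppose that we allowed a letter $t$ with $\ot = t$. The design concentrated on the set $\{t\}$ would then be thin and would have constant intersection $1$ with itself. This corresponds to the identity $(1+t)(1-t) = 0$ in the group of order two, for which Theorem \ref{thm:linnell} fails.

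The role of the characteristic can be seen on the lines of a projective plane of order $q$, a power of a prime $p$. Two lines share $1$ or $q+1$ points, so Equation \eqref{eq:local} holds modulo $p$ with $c_{t} = a = b = 1$. A line through a given point contains another given point with probability $1/(q+1)$. The squares of these probabilities add up to
\begin{equation*}
\frac{q^{2}+q}{(q+1)^{2}} = \frac{q}{q+1} < 1,
\end{equation*}
which is the source of the decay. The number of points is odd, so this is not yet a design in our sense, and a few extra letters are added to the plane in \cite{openai} and \cite{ivanov}. Theorem \ref{thm:design} shows that no modification can make the intersections exactly constant while keeping the decay.

\section{Applications}\label{sec:applications}

\subsection{Finite graphs}

Let $A$ and $B$ be labelled graphs with weights $\alpha\in \C^{A}$ and $\beta\in \C^{B}$. The \emph{product graph} is the labelled graph on $A\times B$ in which $(x, y)t = (xt, yt)$ whenever both coordinates are defined. For a connected component $C$ of this graph, set
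\begin{equation*}
Z_{C} = \sum_{(x, y)\in C}\alpha(x)\beta(y).
\end{equation*}
With the notation of the introduction, the product of the two factors is $\sum_{C}Z_{C}\,g_{C}$, where $g_{C}$ is the common value of $g_{x}h_{y}^{-1}$ on $C$. We will say that $C$ \emph{survives} if $Z_{C}\neq 0$.

\begin{thm}\label{thm:graphs}
Let $(A_{n})$ and $(B_{n})$ be sequences of labelled graphs with complex weights $\alpha_{n}$ and $\beta_{n}$ of modulus at most $1$. Assume that
\begin{enumerate}
\item $P_{A_{n}}$ and $P_{B_{n}}$ converge pointwise to functions $P, Q\in \ell^{2}(F)$.
\item $f_{A_{n}, \alpha_{n}}$ converges pointwise to a nonzero rational function $f$.
\item $\liminf_{n}\vert B_{n}\vert^{-1}\sum_{y\in B_{n}}\vert\beta_{n}(y)\vert^{2} > 0$.
\end{enumerate}
Then there is $c > 0$ such that, for $n$ large enough, at least $c\vert A_{n}\vert\vert B_{n}\vert$ components of the product graph survive.
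\end{thm}

\begin{proof}
Let $\theta_{n}$ be the number of surviving components divided by $\vert A_{n}\vert\vert B_{n}\vert$. If the conclusion fails, we may pass to a subsequence and assume that $\theta_{n}\to 0$. Set $f_{n} = f_{A_{n}, \alpha_{n}}$ and $h_{n} = f_{B_{n}, \beta_{n}}$. Extracting again, we may assume that $h_{n}$ converges pointwise to a function $h$.

Both $f$ and $h$ are positive definite, being pointwise limits of positive definite functions. They belong to $\ell^{2}(F)$ since $\vert f\vert\leqslant P$ and $\vert h\vert\leqslant Q$, and $h(e) > 0$ by assumption $(3)$. Proposition \ref{prop:pairing} therefore gives $\sum_{g}f(g)h(g) > 0$. We will show that this sum is zero.

Let $(x, y)$ be a uniformly random vertex of the product graph and let $C$ be its component. Let $K$ be the set of $g\in F$ such that $xg$ and $yg$ are both defined. The map $g\mapsto (xg, yg)$ sends $K$ onto $C$. If it is not injective, then some nontrivial element of $F$ labels a closed path at $(x, y)$, and $K$ contains all its powers. The map is therefore bijective whenever $K$ is finite.

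Let $m_{r}$ denote the number of elements of $F$ of length less than $r$, and fix integers $s < r$. Let $\Omega$ be the event that $K$ contains a word of length $r$ or that $C$ survives. If $K$ contains no word of length $r$, then $C$ has at most $m_{r}$ vertices. Hence
\begin{equation*}
\Pb(\Omega)\leqslant \sum_{\vert g\vert = r}P_{A_{n}}(g)P_{B_{n}}(g) + m_{r}\theta_{n}.
\end{equation*}
Since $x$ and $y$ are independent,
\begin{equation*}
\sum_{\vert g\vert < r}f_{n}(g)h_{n}(g) = \E\left[\,\overline{\alpha_{n}(x)\beta_{n}(y)}\sum_{g\in K,\ \vert g\vert < r}\alpha_{n}(xg)\beta_{n}(yg)\right].
\end{equation*}
Outside $\Omega$, the inner sum is equal to $Z_{C} = 0$. On $\Omega$, we bound it by $m_{s}$ plus the number of $g\in K$ with $s\leqslant \vert g\vert < r$. This gives
\begin{equation*}
\left\vert\sum_{\vert g\vert < r}f_{n}(g)h_{n}(g)\right\vert\leqslant m_{s}\Pb(\Omega) + \sum_{s\leqslant \vert g\vert < r}P_{A_{n}}(g)P_{B_{n}}(g).
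\end{equation*}
All the sums are finite, so we can let $n\to\infty$ and obtain
\begin{equation*}
\left\vert\sum_{\vert g\vert < r}f(g)h(g)\right\vert\leqslant m_{s}\sum_{\vert g\vert = r}P(g)Q(g) + \sum_{\vert g\vert\geqslant s}P(g)Q(g).
\end{equation*}
The function $PQ$ is summable. Letting first $r\to\infty$ and then $s\to\infty$ yields $\sum_{g}f(g)h(g) = 0$, a contradiction.
\end{proof}

\begin{rem}
Assumption $(2)$ holds as soon as the local statistics of $A_{n}$ converge to those of a type system $\A$ and the weights are given by a nonzero function $a$ of the type, for then $f = f_{\A, a}$. This is the usual behaviour of graphs built from random matchings. It also holds when $A_{n}$ is a fixed finite tree with fixed nonzero weights, that is to say when one factor is the image of a fixed element of $\C[F]$. In both cases, nothing is required of the weights on $B_{n}$ apart from their size.
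\end{rem}

\subsection{Dependence on the characteristic}

Theorem \ref{thm:mainresult} also restricts what can be done in positive characteristic, even if the weights are allowed to depend on the prime.

\begin{cor}\label{cor:primes}
For every integer $n$, there is a number $p_{0}(n)$ with the following property. If two thin type systems with at most $n$ letters and at most $n$ types each cancel over a field $k$, then $k$ has positive characteristic $p\leqslant p_{0}(n)$.
\end{cor}

\begin{proof}
Characteristic zero is excluded by Theorem \ref{thm:mainresult}. Fix two thin systems and a sign $\varepsilon$. The triple $(K, \tau_{\vert K}, \tau'_{\vert K})$ almost surely takes its values in a countable set of finite objects. The condition $Z = 0$ is thus a family of bilinear equations in $a$ and $b$ with integer coefficients, one for each value of positive probability.

Assume that these equations have solutions with $a\neq 0$ and $b\neq 0$ over fields $k_{p}$ of characteristic $p$, for infinitely many primes $p$. A nonprincipal ultraproduct of the fields $k_{p}$ has characteristic zero. The corresponding limits of the solutions satisfy all the equations, and they are nonzero because $I$ and $J$ are finite. This contradicts Theorem \ref{thm:mainresult}, so only finitely many primes occur.

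To conclude, note that the family of equations depends only on $\varepsilon$, on the label sets and on which of the numbers $\pi_{t}(i, j)$ are positive in each system. For a given $n$, there are finitely many possibilities for these data.
\end{proof}

Our results leave three ways in which graphs could still lead to zero divisors in characteristic zero. One could give up the decay condition, and then find another proof that the group is torsion-free. One could use weights outside the scope of Theorem \ref{thm:graphs}, for instance weights which are not of finite type on either side. Finally, one could arrange for cancellations between distinct components of the product graph, coming from additional relations in $G$. We do not know whether any of these can be carried out.

\end{document}
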